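\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}

\title{Special groups as outer automorphism groups of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
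\maketitle

\begin{abstract}
Every group acting geometrically and virtually cospecially on a CAT(0) cube complex is shown to be isomorphic to the outer automorphism group of a finitely generated Coxeter group. This covers all right-angled Artin groups, with no passage to finite index, and all cubulated hyperbolic groups, among them the fundamental groups of closed hyperbolic $3$-manifolds. The main step is to find the cube complex as the fixed set of a finite parabolic subgroup in a Davis complex. We also show that every Coxeter group is the outer automorphism group of a Coxeter group, and that every Artin group, as well as its automorphism group, has finite index in the outer automorphism group of an Artin group.
\end{abstract}

\section{Introduction}

Coxeter groups and Artin groups are given by finite labelled graphs, and one would like to know which groups can occur as their outer automorphism groups. If the ambient group is unrestricted, anything can occur: every group is an outer automorphism group \cite{Matumoto}, and every countable group is the outer automorphism group of a finitely generated group \cite{BumaginWise}; see \cite{PaoliniRabideau} for a recent topological version. For Coxeter groups there are real restrictions. Carette proved that $\Out(W)$ is always residually finite and virtually torsion-free \cite{Carette}. It is finite if no label is infinite \cite{HRT} or if $W$ is twist-rigid \cite{CapracePrzytycki}, and it is large or virtually abelian if $W$ is right-angled \cite{SaleSusse}. For Artin groups that are not right-angled, outer automorphism groups have been studied in particular classes, such as large type; see \cite{Jones} and the references there.

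The closest predecessor of this paper is a theorem of Wiedmer \cite{Wiedmer}, prompted by questions of Day--Wade \cite{DayWade} and Wade--Br\"uck \cite{WadeBrueck}. It says that each right-angled Artin group has finite index in $\Out(A_\Gamma)$ for a suitable right-angled Artin group $A_\Gamma$. Much of the importance of right-angled Artin groups comes from their subgroups, the special groups of Haglund and Wise \cite{HaglundWise}. Our main result realises the fundamental groups of all compact special cube complexes, and it realises them exactly.

Call a group $H$ \emph{virtually cospecial} if it acts properly and cocompactly by cubical automorphisms on a CAT(0) cube complex, in such a way that some subgroup of finite index acts freely with special quotient.

\begin{thmintro}\label{thm:A}
Every virtually cospecial group is isomorphic to $\Out(W)$ for some finitely generated Coxeter group $W$.
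\end{thmintro}

A more precise statement is Theorem \ref{thm:main}. It applies to
\begin{itemize}
\item all finite groups;
\item all fundamental groups of compact special cube complexes, for example right-angled Artin groups and their finite-index subgroups;
\item by Agol's theorem \cite[Theorem 1.1]{Agol}, all hyperbolic groups that act properly and cocompactly on CAT(0) cube complexes. These include the fundamental groups of all closed hyperbolic $3$-manifolds \cite{KahnMarkovic,BergeronWise} and all finitely presented $C'(1/6)$ groups \cite{Wise}.
\end{itemize}
Our second result removes the assumption ``right-angled'' from Wiedmer's theorem and adds automorphism groups to the list of groups that occur.

\begin{thmintro}\label{thm:B}
If $W$ is a Coxeter group, then each of $W$ and $\Aut(W)$ is isomorphic to the outer automorphism group of a Coxeter group. If $A$ is an Artin group, then each of $A$ and $\Aut(A)$ is isomorphic to a finite-index normal subgroup of the outer automorphism group of an Artin group. If the given group is right-angled, the new groups can be taken right-angled.
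\end{thmintro}

For instance, $\Aut(F_n)$ has finite index in some $\Out(A_\Gamma)$.

The proof of Theorem \ref{thm:A} passes through normalisers of parabolic subgroups. These were described by Brink \cite{Brink}, Brink--Howlett \cite{BrinkHowlett}, Borcherds \cite{Borcherds} and Allcock \cite{Allcock}. We solve an inverse problem: given $H$, we construct a Coxeter system in which $H$ is the normaliser of a finite parabolic subgroup $W_J$, taken modulo $W_J$ and with a finite group of diagram automorphisms adjoined. The generators in $J$ behave like tokens sliding on graphs, and their possible positions form a state complex in the sense of Abrams, Ghrist and Peterson \cite{AbramsGhrist,GhristPeterson}. State complexes are known to be special. We need a converse, which we prove up to finite covers and subdivision. We then turn the normaliser into a group of twists, and exclude all other automorphisms by attaching a large rigid graph. The idea of surrounding a given graph with extra vertices, so that only a prescribed group of twists survives, is taken from \cite{Wiedmer}. There the verification uses the known generators of $\Aut(A_\Gamma)$ for the whole graph. We use an action on a tree instead, which works for any finitely generated group.

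Section \ref{sec:prelim} collects the background. Theorem \ref{thm:A} is proved in Section \ref{sec:main} and Theorem \ref{thm:B} in Section \ref{sec:artin}. Section \ref{sec:outlook} lists what remains open, and Appendix \ref{app:graph} constructs an auxiliary finite graph.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and graph products}

Graphs are simplicial, and we use the same letter for a graph and its vertex set. The set of neighbours of a vertex $d$ is $\lk(d)$, and $\st(d)=\lk(d)\cup\{d\}$. A clique is a set of pairwise adjacent vertices, possibly empty.

Let $C$ be $\Z$ or $\Z/2$, and let $D$ be a finite graph. We write $C_D$ for the graph product of copies of $C$ over $D$, so that $C_D$ is a right-angled Artin or Coxeter group. By Laurence \cite{Laurence} for $C=\Z$, and by Corredor--Gutierrez \cite[Main Theorem and Proposition 5.5]{CorredorGutierrez} in both cases, $\Aut(C_D)$ is generated by graph automorphisms, inversions of generators, transvections and partial conjugations. A transvection requires distinct vertices $d,e$ with $\lk(d)\subseteq\st(e)$. A partial conjugation conjugates one component of $D-\st(e)$ by $e$. We only use the following consequence.

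\begin{thm}\label{thm:rigid}
Suppose that $\lk(d)\not\subseteq\st(e)$ for all $d\neq e$ in $D$, and that $D-\st(e)$ is connected for all $e\in D$. Then, up to an inner automorphism, every automorphism of $C_D$ has the form $d\mapsto\sigma(d)^{\pm1}$ with $\sigma\in\Aut(D)$, where the sign may depend on $d$.
\end{thm}

We use Bass--Serre theory \cite{Serre} freely.

\subsection{Coxeter groups and Artin groups}

Let $S$ be a finite set with labels $m(s,t)=m(t,s)\in\{2,3,\dots,\infty\}$ for $s\neq t$. The Artin group is generated by $S$, subject to $sts\cdots=tst\cdots$ with $m(s,t)$ letters on each side whenever $m(s,t)<\infty$. The Coxeter group $W$ has the further relations $s^2=1$. In both cases, subgroups generated by subsets of $S$ are called \emph{standard}. A \emph{diagram automorphism} is a permutation of $S$ that preserves the labels.

The following facts can be found in \cite{Davis}. For $U\subseteq S$, the subgroup $W_U=\langle U\rangle$ is the Coxeter group on $U$, and $U$ is called \emph{spherical} if $W_U$ is finite. A conjugate of an element of $S$ that lies in $W_U$ is conjugate in $W_U$ to an element of $U$. The \emph{Davis complex} $\Sigma$ has one cell for each coset $wW_U$ with $U$ spherical, and the face relation is inclusion of cosets. This cell is a Euclidean polytope whose $1$-skeleton is the Cayley graph of $(W_U,U)$, and its stabiliser is $wW_Uw^{-1}$. By Moussong's theorem $\Sigma$ is CAT(0), so fixed sets of finite subgroups are non-empty and convex. If a group $Q$ acts on $S$ by diagram automorphisms, then $W\rtimes Q$ acts on $\Sigma$ by
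\[wq\cdot uW_U=w\,q(u)\,W_{qU}.\]
Actions of $Q$ are not assumed to be faithful.

\subsection{Special cube complexes}

A non-positively curved cube complex is \emph{special} \cite{HaglundWise} if its hyperplanes can be co-oriented so that the following conditions hold.
\begin{itemize}
\item No hyperplane crosses itself.
\item At each vertex, at most one incoming and at most one outgoing edge is dual to a given hyperplane.
\item Two edge-ends at a vertex that are dual to crossing hyperplanes form a corner of a square.
\end{itemize}
The variants of this definition in \cite{HaglundWise} agree up to finite covers for compact complexes.

Let $H$ be virtually cospecial, acting on the CAT(0) cube complex $X$, and let $H_0\leq H$ have finite index. We label each edge of $X$ by the $H_0$-orbit of its dual hyperplane. Let $\Lambda$ be the finite set of labels, and call two labels adjacent if they are represented by crossing hyperplanes. For a vertex $x$ of $X$, let $\Lambda(x)$ be the set of labels of edges at $x$. The next lemma is a standard reduction from \cite[Section 3]{HaglundWise}.

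\begin{lem}\label{lem:labels}
One can choose $H_0$ normal in $H$ and acting freely on $X$ such that, for every vertex $x$,
\begin{enumerate}
\item[\textup{(S1)}] the edges at $x$ have distinct labels, and
\item[\textup{(S2)}] two edges at $x$ span a square if and only if their labels are adjacent.
\end{enumerate}
\end{lem}

\begin{proof}
Start with a subgroup acting freely with special quotient $K$. Then (S2) holds. Pass to the finite cover $K'$ defined by the mod $2$ intersection numbers with the hyperplanes of $K$. Each hyperplane $a$ of $K$ gives a parity function on the vertices of $K'$, which changes exactly along the edges lying over edges dual to $a$. Since $a$ does not cross itself, this function is constant on the initial vertices of the edges dual to any one hyperplane of $K'$ over $a$. An incoming and an outgoing edge over $a$ at the same vertex have initial vertices of different parity, so they are dual to different hyperplanes of $K'$. This gives (S1). Both properties are inherited by subgroups of finite index, so we may pass to the normal core in $H$.
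\end{proof}

With this choice $\Lambda$ is a finite simplicial graph, on which $H$ acts with $H_0$ acting trivially. Since links in $X$ are flag complexes, the cubes containing $x$ correspond, through their sets of labels, to the cliques contained in $\Lambda(x)$.

\section{Virtually cospecial groups as \texorpdfstring{$\Out(W)$}{Out(W)}}\label{sec:main}

We prove Theorem \ref{thm:A} in the following form.

\begin{thm}\label{thm:main}
For every virtually cospecial group $H$ there is a finitely generated Coxeter group, with all labels in $\{2,3,\infty\}$, whose outer automorphism group is isomorphic to $H$.
\end{thm}

\begin{rem}
The labels $2$ and $\infty$ would not be enough. The generators listed before Theorem \ref{thm:rigid} have finite order when $C=\Z/2$. So the outer automorphism group of a right-angled Coxeter group is never a non-trivial torsion-free group.
\end{rem}

Two kinds of groups serve as intermediate steps. If $(W,S)$ is a Coxeter system, $J\subseteq S$, and $Q$ is a finite group acting by diagram automorphisms, put
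\[N(W,J,Q)=N_{W\rtimes Q}(W_J)/W_J.\]
If $G$ is a group, $\cG=(G_i)_{i\in I}$ is a finite family of subgroups, and $Q$ is a finite group acting on $I$, put
\[\Aut(G,\cG,Q)=\{(\psi,q)\in\Aut(G)\times Q \mid \psi(G_i)=G_{qi}\text{ for all }i\in I\}.\]

\begin{prop}\label{prop:normaliser}
Every virtually cospecial group is isomorphic to some $N(W,J,Q)$, where $(W,S)$ has all labels in $\{2,3,\infty\}$.
\end{prop}

\begin{prop}\label{prop:twist}
Every group $N(W,J,Q)$ is isomorphic to $\Aut(G,\cG,Q)$, where $G$ is a Coxeter group and $\cG$ is a family of standard subgroups. The group $G$ is obtained from $W$ by adding three generators, and the new labels lie in $\{2,3,\infty\}$.
\end{prop}

\begin{prop}\label{prop:frame}
Let $C$ be $\Z$ or $\Z/2$, let $G$ be any finitely generated group, and let $\cG$ and $Q$ be as above. There are a finite graph $D$ and subgroups $G_d\leq G$ for $d\in D$, each equal to $1$, to $G$ or to a member of $\cG$, such that the group
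\[\widehat G=(G*C_D)\big/\ncl{\,[d,g] \mid d\in D,\ g\in G_d\,}\]
satisfies
\[\Out(\widehat G)\cong
\begin{cases}
\Aut(G,\cG,Q) & \text{if } C=\Z/2,\\
(\Z/2)^{D}\rtimes\Aut(G,\cG,Q) & \text{if } C=\Z.
\end{cases}\]
In the second case, the action on $(\Z/2)^D$ factors through $Q$.
\end{prop}

If $G$ is a Coxeter group, $\cG$ consists of standard subgroups and $C=\Z/2$, then the presentation of $\widehat G$ is a Coxeter presentation whose new labels are $2$ or $\infty$. Hence Theorem \ref{thm:main} follows by applying the three propositions in turn. The first one takes up the next two subsections.

\subsection{Token systems}

\begin{defn}
A \emph{token system} is a Coxeter system $(W,S)$ with a partition $S=\bigsqcup_{a\in\Lambda}S_a$ into \emph{colours}, such that $m(s,t)\in\{3,\infty\}$ if $s\neq t$ have the same colour and $m(s,t)\in\{2,\infty\}$ if they have different colours. A spherical subset is \emph{full} if it contains every colour, and it is a \emph{state} if it contains every colour exactly once.
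\end{defn}

Regard $S_a$ as a graph whose edges are the pairs with label $3$. Three generators of one colour generate an infinite group. So a full spherical set $U$ meets each $S_a$ in a vertex or an edge $U_a$, and it determines a cube $\prod_aU_a$ in the product of graphs $\prod_aS_a$. We denote this cube by $U$ as well. These cubes form a subcomplex $\Omega$, the \emph{state complex}, whose vertices are the states.

Fix a state $J$, and let $\Omega_J$ be its component. Let $Q$ be a finite group that acts by diagram automorphisms, permutes the colours and preserves $\Omega_J$. We write $\Lift(\Omega_J,Q)$ for the group of pairs $(q,f)$, where $q\in Q$ and $f$ is a lift of $q\colon\Omega_J\to\Omega_J$ to the universal cover. It is an extension
\begin{equation}\label{eq:lift}
1\longrightarrow\pi_1(\Omega_J)\longrightarrow\Lift(\Omega_J,Q)\longrightarrow Q\longrightarrow1.
\end{equation}
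The following lemma could be extracted from \cite{Borcherds} or \cite{BrinkHowlett}, but a direct proof is short.

\begin{lem}\label{lem:token}
We have $N(W,J,Q)\cong\Lift(\Omega_J,Q)$.
\end{lem}

\begin{proof}
Let $Y\subseteq\Sigma$ be the fixed set of $W_J$. It is convex, hence simply connected. We show that it covers $\Omega_J$.

A cell $wW_U$ meets $Y$ if and only if $w^{-1}W_Jw\leq W_U$. Suppose that this holds, and note that $W_U=\prod_aW_{U\cap S_a}$. Generators of different colours are not conjugate, since the number of letters of a given colour is well defined mod $2$. So if $s\in J$ has colour $a$, then $w^{-1}sw$ is a reflection in the factor $W_{U\cap S_a}$. In particular $U$ is full.

The cell is therefore a product with one factor for each colour. Each factor is a segment or a hexagon, and $W_J$ acts by one reflection on each factor. In a segment, the reflection fixes the midpoint. In a hexagon with sides labelled $s,t,s,t,s,t$, it fixes the segment between the midpoints of two opposite sides, one labelled $s$ and the other $t$. This identifies the intersection of the cell and $Y$ with the cube $U$ of $\Omega$, compatibly with faces. So $Y$ is a cube complex with a cubical map $p\colon Y\to\Omega$.

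A vertex of $Y$ is the centre of a cell $wW_{J'}$, where $J'$ is a state. The cubes of $Y$ containing it come from the cells $wW_U$ with $U\supseteq J'$ spherical, and these correspond bijectively to the cubes of $\Omega$ containing $J'$. Thus $p$ is a covering onto a component of $\Omega$. The centre $y_0$ of the cell $W_J$ maps to $J$, so $Y$ is the universal cover of $\Omega_J$.

An element $wq$ that normalises $W_J$ preserves $Y$ and lifts $q$. This gives a homomorphism $N_{W\rtimes Q}(W_J)\to\Lift(\Omega_J,Q)$. Its kernel contains $W_J$. Conversely, an element $wq$ of the kernel has $q=1$ and fixes $y_0$, so it lies in $W_J$. For surjectivity, take $(q,f)$. The vertex $f(y_0)$ is the centre of a cell $wW_{qJ}$ with $w^{-1}W_Jw\leq W_{qJ}$. Both groups have the same order, so $wq$ normalises $W_J$. The lifts $wq$ and $f$ of $q$ agree at $y_0$, and hence everywhere.
\end{proof}

For a single colour, this recovers the free groups that Brink \cite{Brink} found in centralisers of reflections.

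\subsection{The token system of a special cube complex}

Let $H$, $X$, $H_0$ and $\Lambda$ be as in Lemma \ref{lem:labels}. We use one token for each label $a$. Roughly, the token records a component of the complement of the hyperplanes labelled $a$ in a finite quotient of $X$, or else one of these hyperplanes. A Coxeter matrix can only restrict the positions of two tokens at a time. So we need a finite quotient in which pairwise compatible positions always come from a unique cube.

\paragraph{An action of a right-angled Coxeter group.}
Let $R$ be the right-angled Coxeter group on $\Lambda$. For a vertex $x$ of $X$ and $a\in\Lambda$, let $xa$ be the other end of the edge labelled $a$ at $x$ if $a\in\Lambda(x)$, and let $xa=x$ otherwise. Then $(xa)a=x$, and
\begin{equation}\label{eq:star}
a\in\Lambda(x)\iff a\in\Lambda(xb)\qquad\text{for all }b\in\st(a).
\end{equation}
Indeed, this is clear if $b=a$ or $xb=x$. Otherwise an edge labelled $a$ at either end of the edge from $x$ to $xb$ spans a square with it, by (S2). It follows that $xab=xba$ for adjacent $a$ and $b$: use the square at $x$ if both labels lie in $\Lambda(x)$, and \eqref{eq:star} if not. So $R$ acts from the right on the vertices of $X$. This is a form of the canonical completion of \cite{HaglundWise}.

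Each $h\in H$ acts on $\Lambda$ and thus induces an automorphism $h_*$ of $R$, with $h(xr)=(hx)h_*(r)$. As $h_*$ is trivial for $h\in H_0$, the action of $R$ descends to the finite set $V$ of $H_0$-orbits of vertices. The set $\Lambda(v)$ is well defined for $v\in V$, and \eqref{eq:star} holds in $V$.

\paragraph{A finite quotient.}
For $I\subseteq\Lambda$, let $\rho_I\colon R\to R$ be the retraction that fixes the generators in $I$ and kills the others, so that $\rho_I\rho_{I'}=\rho_{I\cap I'}$. Let $R_0$ be the kernel of the map from $R$ to $\Sym(V)\times(\Z/2)^\Lambda$ given by the action on $V$ and by abelianisation. Put
\[R_1=\bigcap_{I\subseteq\Lambda}\rho_I^{-1}(R_0),\qquad F=R/R_1.\]
This way of making a finite quotient compatible with commuting retractions is used in \cite{Minasyan}. The normal subgroup $R_1$ has finite index, lies in $R_0$, and is mapped into itself by every $\rho_I$ and every $h_*$. Hence $F$ is a finite group that acts on $V$ and maps onto $(\Z/2)^\Lambda$, and the maps $\rho_I$ and $h_*$ descend to $F$. The subgroup $F_I\leq F$ generated by $I$ is the fixed set of $\rho_I$, so $F_I\cap F_{I'}=F_{I\cap I'}$.

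\begin{lem}\label{lem:helly}
If cosets $r_1F_{I_1},\dots,r_kF_{I_k}$ meet pairwise, then their intersection is a coset of $F_{I_1\cap\dots\cap I_k}$.
\end{lem}

\begin{proof}
It is enough to show that the intersection is not empty. Let $k=3$. After a translation, the first two cosets are $F_{I_1}$ and $F_{I_2}$. Choose $r\in F_{I_1}$ and $r'\in F_{I_2}$ in the third coset. Applying $\rho_{I_1}$ to $r^{-1}r'\in F_{I_3}$ gives $r^{-1}\rho_{I_1}(r')\in F_{I_3}$. So $\rho_{I_1}(r')\in F_{I_1\cap I_2}$ lies in all three cosets. For $k>3$, replace the first two cosets by their intersection, which meets each of the others by the case $k=3$, and use induction.
\end{proof}

Fix a vertex $x_0$ of $X$, with image $v_0\in V$. For a vertex $x$, let $\lambda(x)\in F$ be the product of the labels along an edge path from $x_0$ to $x$. It does not depend on the path, because $X$ is simply connected. The image of $x$ in $V$ is $v_0\lambda(x)$.

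\paragraph{The Coxeter system.}
For $a\in\Lambda$, the set $S_a$ consists of generators of two kinds:
\begin{itemize}
\item an \emph{$a$-room} for each coset $rF_{\Lambda\setminus\{a\}}$;
\item an \emph{$a$-door} for each coset $rF_{\st(a)}$ such that $a\in\Lambda(v_0r)$.
\end{itemize}
By \eqref{eq:star}, the last condition depends only on the coset. Generators of different kinds or colours are regarded as different, even if their cosets coincide. We say that two generators \emph{meet} if their cosets do. For $s\neq t$ in $S=\bigsqcup_aS_a$, the labels are as follows.
\begin{itemize}
\item $m(s,t)=3$ if $s$ and $t$ meet and have the same colour. One of them is then a room and the other a door.
\item $m(s,t)=2$ if $s$ and $t$ meet and have different colours, unless they are two doors whose colours are not adjacent in $\Lambda$.
\item $m(s,t)=\infty$ in all other cases.
\end{itemize}
This defines a token system $(W,S)$. For $r\in F$ and cliques $T_1\subseteq T_2\subseteq\Lambda(v_0r)$, let $U(r,T_1,T_2)$ be the set consisting of the $a$-room containing $r$ for each $a\notin T_1$, and the $a$-door containing $r$ for each $a\in T_2$.

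\begin{lem}\label{lem:cubes}
The full spherical subsets of $S$ are exactly the sets $U(r,T_1,T_2)$. Such a set determines $T_1$ and $T_2$, and the intersection of its cosets is $rF_{T_1}$.
\end{lem}

\begin{proof}
The set $U(r,T_1,T_2)$ contains every colour and generates a direct product of copies of $\Z/2$ and $\Sym(3)$. Conversely, let $U$ be full and spherical. All labels in $U$ are finite, so its members meet pairwise. By Lemma \ref{lem:helly} they contain a common element $r$. Let $T_2$ be the set of colours of the doors in $U$, and let $T_1$ be the set of colours of which $U$ contains no room. Then $T_2$ is a clique in $\Lambda(v_0r)$, fullness gives $T_1\subseteq T_2$, and $U=U(r,T_1,T_2)$. The intersection of its cosets is $rF_I$ with
\[I=\bigcap_{a\notin T_1}(\Lambda\setminus\{a\})\ \cap\bigcap_{a\in T_2}\st(a)=T_1.\qedhere\]
\end{proof}

Let $X'$ be the cubical subdivision of $X$. Its vertices are the cubes $c$ of $X$. Its cubes are the intervals $[c_1,c_2]$, where $c_1$ is a face of $c_2$. Write $T(c)$ for the set of labels of $c$, and define
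\[\pi[c_1,c_2]=U\big(\lambda(x),T(c_1),T(c_2)\big),\qquad x\text{ a vertex of }c_1.\]
Another choice of $x$ multiplies $\lambda(x)$ on the right by an element of $F_{T(c_1)}$, which does not change the result. The vertices of $[c_1,c_2]$ correspond to the sets between $T(c_1)$ and $T(c_2)$, and so do the states contained in $\pi[c_1,c_2]$. Hence $\pi$ defines a map $X'\to\Omega$ that is an isomorphism on each cube. Put $J=\pi(x_0)=U(1,\emptyset,\emptyset)$.

\begin{lem}\label{lem:cover}
The map $\pi\colon X'\to\Omega_J$ is a universal covering.
\end{lem}

\begin{proof}
Let $c$ be a cube of $X$, let $T=T(c)$, and let $r=\lambda(x)$ for a vertex $x$ of $c$. We show that each cube $U$ of $\Omega$ containing the state $\pi(c)=U(r,T,T)$ is the image of exactly one cube of $X'$ containing the vertex $c$. Then $\pi$ is an isomorphism on links, so it is a covering onto a component, and $X'$ is simply connected.

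By Lemma \ref{lem:cubes}, we have $U=U(r',T_1,T_2)$ with $r'\in rF_T$ and $T_1\subseteq T\subseteq T_2$. Since $F_T\cong(\Z/2)^T$, the map $\lambda$ sends the vertices of $c$ bijectively onto $rF_T$. Let $x'$ be the vertex of $c$ with $\lambda(x')=r'$. Then $T_2\subseteq\Lambda(v_0r')=\Lambda(x')$, so there are cubes $c_1\subseteq c\subseteq c_2$ at $x'$ with label sets $T_1$ and $T_2$. They satisfy $\pi[c_1,c_2]=U$. They are also determined by $U$ and $c$: the vertices of $c_1$ are those vertices of $c$ that $\lambda$ sends into $r'F_{T_1}$, and $c_2$ is the only cube containing $c$ with label set $T_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normaliser}]
For $h\in H$ and a vertex $x$ we have $\lambda(hx)=\lambda(hx_0)\,h_*(\lambda(x))$. So the formula
\[h\cdot r=\lambda(hx_0)\,h_*(r)\]
defines an action of $H$ on the set $F$, for which $\lambda$ is equivariant. The element $h$ maps the coset $rF_I$ onto $(h\cdot r)F_{hI}$. Moreover $v_0(h\cdot r)=(hv_0)h_*(r)=h(v_0r)$, so $a\in\Lambda(v_0r)$ if and only if $ha\in\Lambda(v_0(h\cdot r))$. Thus $h$ sends $a$-rooms to $ha$-rooms and $a$-doors to $ha$-doors. In this way $H$ acts on $S$ by diagram automorphisms that permute the colours, and $\pi$ is equivariant. In particular $H$ preserves $\Omega_J=\pi(X')$.

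Let $H_1=\{h\in H_0\mid\lambda(hx_0)=1\}$. This is the intersection of $H_0$ with the kernel of the action on $F$. So it is a normal subgroup of finite index in $H$ that acts trivially on $S$. Put $Q=H/H_1$.

The group $H_1$ acts freely on $X'$ by deck transformations of $\pi$. The fibre $\pi^{-1}(J)$ consists of the vertices $x$ of $X$ with $\lambda(x)=1$. Such a vertex has image $v_0$ in $V$, so $x=hx_0$ for some $h\in H_0$, and then $h\in H_1$. Therefore $H_1$ is the whole deck group. By Lemma \ref{lem:cover} and \eqref{eq:lift}, the map $h\mapsto(hH_1,h)$ is an isomorphism from $H$ to $\Lift(\Omega_J,Q)$. Lemma \ref{lem:token} now gives $H\cong N(W,J,Q)$.
\end{proof}

\subsection{From normalisers to automorphisms}

We would like to attach a generator $c$ that commutes with $J$ and to twist it by elements of $W$. On its own, such a generator also admits the automorphisms $c\mapsto cs$ when $s\in J$ is central in $W_J$. We rule them out by making $c$ conjugate to a generator that stays fixed.

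\begin{proof}[Proof of Proposition \ref{prop:twist}]
Add to $S$ three generators $b_1,b_2,c$ with
\[m(b_1,b_2)=m(b_2,c)=3,\qquad m(b_1,c)=2.\]
For $s\in S$, put $m(b_1,s)=m(b_2,s)=2$, and let $m(c,s)$ be $2$ if $s\in J$ and $\infty$ otherwise. Let $G$ be the resulting Coxeter group. The family $\cG$ consists of the groups $\langle s\rangle$ for $s\in S\cup\{b_1,b_2\}$, and $Q$ fixes the indices $b_1$ and $b_2$. Then $\Aut(G,\cG,Q)$ is the group of pairs $(\psi,q)$ such that $\psi$ agrees with $q$ on $W$ and fixes $b_1$ and $b_2$.

Let $P=\langle b_1,b_2,c\rangle\cong\Sym(4)$ and $P_0=\langle b_1,b_2\rangle\cong\Sym(3)$. Comparing presentations shows that $G=L\rtimes W$, where $L$ is the free product of copies $wPw^{-1}$ of $P$, one for each coset $wW_J$, amalgamated over $P_0$. In particular, the centraliser of $wcw^{-1}$ in $W$ is $wW_Jw^{-1}$.

Consider the Bass--Serre tree of the star of groups for $L$, with $P_0$ at the centre and the groups $wPw^{-1}$ at the leaves. The group $P_0$ fixes only one point of $P/P_0$. So its fixed subtree consists of the central vertex and its neighbours. As finite subgroups fix vertices, the groups $wPw^{-1}$ with $w\in W$ are the only subgroups of $L$ of order $24$ that contain $P_0$.

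Let $(\psi,q)\in\Aut(G,\cG,Q)$. The group $L$ is the normal closure of $b_1$, so $\psi(L)=L$. Hence $\psi(P)=wPw^{-1}$ for a unique coset $wW_J$. An automorphism of $\Sym(4)$ that fixes $\Sym(3)$ pointwise is trivial, so $\psi(c)=wcw^{-1}$. Comparing centralisers in $W$ gives $q(W_J)=wW_Jw^{-1}$. In other words, $w^{-1}q$ normalises $W_J$, and we obtain a map
\[\Aut(G,\cG,Q)\longrightarrow N(W,J,Q),\qquad(\psi,q)\longmapsto W_J\,w^{-1}q.\]
It is injective, since $q$ and $wW_J$ determine $\psi$ on the generators. It is a homomorphism, since $\psi_1\psi_2$ conjugates $c$ by $q_1(w_2)w_1$ and
\[\big(q_1(w_2)w_1\big)^{-1}q_1q_2=(w_1^{-1}q_1)(w_2^{-1}q_2).\]
Finally, suppose that $w^{-1}q$ normalises $W_J$. The assignment $s\mapsto q(s)$, $b_i\mapsto b_i$, $c\mapsto wcw^{-1}$ respects the relations of $G$. By the same computation, the endomorphism associated with the inverse of $w^{-1}q$ is its inverse. So the map is surjective.
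\end{proof}

\subsection{Attaching a rigid graph}

It remains to prove Proposition \ref{prop:frame}. We need the following variant of Frucht's theorem \cite{Frucht}, which is proved in Appendix \ref{app:graph}. A \emph{matching} is a set of pairwise disjoint edges.

\begin{lem}\label{lem:graph}
Let $Q$ be a finite group and let $k,M\geq1$. There is a finite bipartite graph $\Theta$, on whose vertices and edges $Q$ acts freely, such that
\begin{enumerate}
\item $\Aut(\Theta)=Q$;
\item all degrees exceed $M$, and $\Theta$ stays connected after deleting at most $M$ vertices, or at most $M$ edges;
\item $\Theta$ has a matching that is the union of $k$ orbits of edges.
\end{enumerate}
\end{lem}

Enlarge $I$ by three indices $i$ that are fixed by $Q$ and have $G_i=G$. This does not change $\Aut(G,\cG,Q)$. Suppose that $G$ is generated by $\nu$ elements, and put
\[k=|I|,\qquad\beta=k|Q|,\qquad M=\nu+\beta+1.\]
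Take $\Theta$ from Lemma \ref{lem:graph}, and let $D$ be its line graph: the vertices of $D$ are the edges of $\Theta$, and two of them are adjacent if they share an endpoint. Let $B\subseteq D$ be the matching, identified with $Q\times I$ so that $q(q',i)=(qq',i)$. We set
\[G_d=G_{q'i}\quad\text{for }d=(q',i)\in B,\qquad G_d=1\quad\text{for }d\notin B.\]
This defines $\widehat G$. Both $G$ and $C_D$ are retracts of $\widehat G$, and $H_1(\widehat G)=H_1(G)\oplus C^D$. Let $B_0\subseteq B$ be the $Q$-invariant subset belonging to the three new indices.

The proposition will follow from three lemmas.

\begin{lem}\label{lem:D}
The graph $D$ satisfies the hypotheses of Theorem \ref{thm:rigid}, and $\Aut(D)=Q$.
\end{lem}

\begin{lem}\label{lem:invariant}
Every automorphism of $\widehat G$ maps $C_D$ onto a conjugate of $C_D$.
\end{lem}

\begin{lem}\label{lem:centraliser}
The centraliser of $B_0$ in $\widehat G$ is $G$. For $d\in D$, the centraliser of $d$ in $G$ is $G_d$.
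\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:D}]
Let $d\neq e$ be edges of $\Theta$, and let $v$ be an endpoint of $d$ that is not on $e$. As $\Theta$ has no triangles, at most one edge at $v$ meets $e$. Since $v$ has degree at least $3$, some edge at $v$ lies in $\lk(d)\setminus\st(e)$. Next, $D-\st(e)$ is the line graph of the graph obtained from $\Theta$ by deleting both endpoints of $e$, so it is connected.

The maximal cliques of $D$ are the sets $D_v$ of edges at a vertex $v$ of $\Theta$. Two of them meet exactly if the vertices are adjacent, and they then meet in the connecting edge. So $\Aut(D)=\Aut(\Theta)=Q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:invariant}]
The presentation gives a splitting
\[\widehat G=C_D*_{C_B}E,\qquad E=(G*C_B)\big/\ncl{\,[d,g]\mid d\in B,\ g\in G_d\,},\]
in which $C_B$ is a retract of both factors. Let $\mathcal T$ be its Bass--Serre tree. For a subgroup of $\widehat G$, let $\rk$ denote the dimension of its image in $H_1(\widehat G;\Z/2)$. This number is invariant under automorphisms. Edge stabilisers have $\rk=\beta$, and conjugates of $E$ have $\rk\leq\nu+\beta$.

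Let $\varphi\in\Aut(\widehat G)$. For a vertex $v$ of $\Theta$, the group $L_v=\varphi(\langle D_v\rangle)$ is finitely generated abelian, with $\rk L_v>M$. If it fixed no vertex of $\mathcal T$, it would act by translations on a line. A subgroup with cyclic quotient would then fix an edge, which gives the contradiction $\rk L_v\leq\beta+1$. So $L_v$ fixes a vertex $t_v$. By the same bounds it fixes no edge, so that $t_v$ is unique, and the stabiliser of $t_v$ is a conjugate of $C_D$.

Let $d$ be an edge of $\Theta$ with endpoints $v$ and $v'$, so that $\varphi(d)\in L_v\cap L_{v'}$. If $t_v\neq t_{v'}$, then $\varphi(d)$ fixes an edge of $\mathcal T$, and its class in $H_1(\widehat G;\Z/2)$ lies in the span of $B$. The classes of the elements $\varphi(d)$ are linearly independent, so this happens for at most $\beta$ edges $d$. Deleting them leaves $\Theta$ connected. Hence all $t_v$ coincide, and $\varphi(C_D)$ lies in a conjugate of $C_D$.

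After composing $\varphi$ with an inner automorphism, we have $\varphi(C_D)\leq C_D$. Applying the above to $\varphi^{-1}$ gives $C_D\leq\varphi^{-1}(C_D)\leq uC_Du^{-1}$ for some $u$. As $C_D$ fixes only one vertex of $\mathcal T$, these three groups are equal.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:centraliser}]
Let $d\in D$. Let $\widehat G'$ be the group defined like $\widehat G$ but without the generator $d$, and let $L\leq\widehat G'$ be generated by $\lk(d)$ and $G_d$. Then $\widehat G=\widehat G'*_L(L\times\langle d\rangle)$. The abelianisation shows that $d$ is not conjugate into $L$. So $d$ fixes a single vertex of the Bass--Serre tree, and its centraliser in $\widehat G$ is $L\times\langle d\rangle$. The retraction onto $G$ maps this group to $G_d$, which proves the second statement.

Let $\kappa_d$ be the endomorphism of $\widehat G$ that fixes $G$ and $\st(d)$ and kills the remaining vertices of $D$. It fixes the centraliser of $d$ pointwise. So the centraliser of $B_0$ is fixed by the composition of all $\kappa_d$ with $d\in B_0$. No edge of $\Theta$ meets three disjoint edges, so this composition kills all of $D$ and has image $G$. Conversely, $G$ commutes with $B_0$ by construction.
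\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:frame}]
A pair $(\psi,q)\in\Aut(G)\times Q$ lies in $\Aut(G,\cG,Q)$ if and only if $\psi(G_d)=G_{qd}$ for all $d\in D$. For such a pair and any choice of signs, the formulas
\begin{equation}\label{eq:standard}
g\mapsto\psi(g)\quad(g\in G),\qquad d\mapsto(qd)^{\pm1}\quad(d\in D)
\end{equation}
define an automorphism of $\widehat G$. These automorphisms form a subgroup of $\Aut(\widehat G)$ that is isomorphic to the group in the statement; the signs play no role when $C=\Z/2$. We show that this subgroup maps isomorphically onto $\Out(\widehat G)$.

Let $\varphi\in\Aut(\widehat G)$. By Lemmas \ref{lem:D} and \ref{lem:invariant} and Theorem \ref{thm:rigid}, we may compose $\varphi$ with an inner automorphism so that $\varphi(d)=(qd)^{\pm1}$ for some $q\in Q$ and all $d\in D$. Since $qB_0=B_0$, Lemma \ref{lem:centraliser} gives $\varphi(G)=G$, and then $\varphi(G_d)=G_{qd}$. So $\varphi$ has the form \eqref{eq:standard}.

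Now suppose that \eqref{eq:standard} is conjugation by an element $u$. It acts trivially on $H_1(\widehat G)$, so it fixes every $d\in D$. By Lemma \ref{lem:centraliser}, the element $u$ lies in $G$ and then in every $G_d$. Taking $d\notin B$ gives $u=1$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Coxeter groups, Artin groups and their automorphism groups}\label{sec:artin}

Proposition \ref{prop:frame} assumes nothing about $G$ beyond finite generation. We can therefore prove Theorem \ref{thm:B} without any structure theory for Artin groups.

\begin{thm}\label{thm:artin}
Let $W$ be a Coxeter group and let $A$ be an Artin group. By adding generators, with all new labels equal to $2$ or $\infty$, one can obtain Coxeter groups $W',W''$ and Artin groups $A',A''$ such that
\begin{enumerate}
\item $\Out(W')\cong\Aut(W)$ and $\Out(W'')\cong W$;
\item $\Out(A')\cong\Aut(A)\times(\Z/2)^{n'}$ for some $n'$;
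\item $\Out(A'')$ has a normal subgroup isomorphic to $A$ with quotient $(\Z/2)^{n''}$ for some $n''$.
\end{enumerate}
\end{thm}

For right-angled $A$, the third statement is Wiedmer's theorem \cite{Wiedmer}. We use one elementary fact about free products.

\begin{lem}\label{lem:free}
Let $G=G_1*G_2$ with $G_2\neq1$, let $L\leq G_2$ and let $u\in G$. If $G_1$ and $uLu^{-1}$ generate $G$, then $L=G_2$ and $u\in G_1G_2$.
\end{lem}

\begin{proof}
We may multiply $u$ on the left by elements of $G_1$ and, after conjugating $L$, on the right by elements of $G_2$. So we can assume that $u$ is trivial, or a reduced word that starts in $G_2$ and ends in $G_1$. In the second case, the non-trivial elements of $uLu^{-1}$ are reduced words of length at least $5$ that start and end in $G_2$. No cancellation occurs in their alternating products with elements of $G_1$, so these products never give a non-trivial element of $G_2$. Hence $u=1$, and the retraction onto $G_2$ shows that $L=G_2$.
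\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:artin}]
We apply Proposition \ref{prop:frame} with $Q=1$, taking $C=\Z/2$ for Coxeter groups and $C=\Z$ for Artin groups. If $\cG$ consists of standard subgroups, then $\widehat G$ is again a Coxeter or Artin group, and its new labels are $2$ or $\infty$. The empty family, with $G=W$ or $G=A$, gives $W'$ and $A'$.

For $W''$, let $G=W*\langle c\rangle$ with $c^2=1$, and let $\cG$ consist of the groups $\langle s\rangle$ for the standard generators $s$ of $W$. An automorphism $\psi\in\Aut(G,\cG,1)$ fixes $W$ pointwise. The involution $\psi(c)$ is conjugate into a free factor, and this factor is not $W$ because $\psi$ is surjective. By Lemma \ref{lem:free}, $\psi(c)=u^{-1}cu$ for a unique $u\in W$. Every $u\in W$ occurs, and $\psi\mapsto u$ is an isomorphism onto $W$.

For $A''$, let $G=A*\Z^2$, where $\Z^2=\langle c,c'\rangle$. Let $\cG$ consist of the groups $\langle s\rangle$ for the standard generators $s$ of $A$, together with $\langle A,c\rangle$ and $\langle A,c'\rangle$. An automorphism $\psi\in\Aut(G,\cG,1)$ sends each $s$ to $s^{\pm1}$, so $\psi(A)=A$. By the Kurosh subgroup theorem, $\psi(\Z^2)$ is conjugate into a free factor, and again this factor is not $A$. By Lemma \ref{lem:free}, $\psi(\Z^2)=u^{-1}\Z^2u$ for a unique $u\in A$. The last two members of $\cG$ force the automorphism induced on $G/\ncl{A}=\Z^2$ to preserve $\langle c\rangle$ and $\langle c'\rangle$. Hence
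\[\psi(c)=u^{-1}c^{\pm1}u,\qquad\psi(c')=u^{-1}c'^{\,\pm1}u.\]
Recording the signs of all generators gives a homomorphism from $\Aut(G,\cG,1)$ to a finite elementary abelian $2$-group, and $\psi\mapsto u$ identifies its kernel with $A$. As $\Out(\widehat G)\cong(\Z/2)^D\times\Aut(G,\cG,1)$, the group $A''=\widehat G$ is as required.
\end{proof}

\section{Conclusion and outlook}\label{sec:outlook}

The outer automorphism groups of Coxeter groups include all virtually cospecial groups, all Coxeter groups and all automorphism groups of Coxeter groups. Any property shared by all groups $\Out(W)$ must therefore hold in each of these classes. In the same way, a property that holds for the outer automorphism groups of all Artin groups and passes to finite-index subgroups must hold for all Artin groups and their automorphism groups.

We have not characterised the groups that occur. A first open case is that of arbitrary finite extensions of compact special groups. Our proof needs the whole group $H$ to act on the cube complex, because its finite quotient $Q$ is realised by diagram automorphisms.

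We also do not know which special groups have finite index in the outer automorphism group of an Artin group. Proposition \ref{prop:frame} is available there, but the proof of Lemma \ref{lem:token} does not carry over: in an Artin group, sliding a token along an edge and back produces an element of infinite order. Finally, the question of Day and Wade \cite[Question 1.1]{DayWade}, which starts from a fixed graph, is not addressed by our construction.

\appendix
\section{A highly connected graph with prescribed symmetry}\label{app:graph}

\begin{proof}[Proof of Lemma \ref{lem:graph}]
Let $n$ be large in terms of $k$, $M$ and $|Q|$. Let $\mathcal P$ be the set of subsets $\{i,j\}$ of $\{1,\dots,n\}$ with $i+j>n$, where $i=j$ is allowed. Each number $i$ lies in exactly $i$ members of $\mathcal P$, so $|\mathcal P|\geq n(n+1)/4$. Let $\Theta_0$ be the bipartite graph on $\{1,\dots,n\}\sqcup\mathcal P$ in which $i$ is joined to $p$ if $i\notin p$. The vertex $i$ has degree $|\mathcal P|-i\geq n$, and each $p\in\mathcal P$ has degree $n-1$ or $n-2$.

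Any two numbers have at least $|\mathcal P|-2n$ common neighbours. Together with the degrees of the vertices in $\mathcal P$, this shows that $\Theta_0$ stays connected after deleting at most $M$ vertices and the edges of any matching. Since each number has degree at least $n$, we can choose a matching $\mathcal M$ with $n$ edges greedily. Assign an element $\gamma(e)\in Q$ to each edge $e$ of $\Theta_0$, so that $\gamma$ is trivial outside $\mathcal M$ and takes each value at least $M+1$ times on $\mathcal M$.

Let $\Theta$ have vertex set $\Theta_0\times Q$. For each edge $e=\{i,p\}$ of $\Theta_0$ and each $q\in Q$, join $(i,q)$ to $(p,q\gamma(e))$. This is a regular cover of $\Theta_0$, on which $Q$ acts freely by left multiplication. The preimage of $k$ edges of $\mathcal M$ is the matching required in (3).

All degrees are at least $n-2>M$. Delete at most $M$ vertices of $\Theta$, and let $Z$ be their image in $\Theta_0$. The edges outside $\mathcal M$ already connect $\Theta_0-Z$, and $\gamma$ still takes every value on $\Theta_0-Z$. So the preimage of $\Theta_0-Z$ is connected. Every other remaining vertex has a neighbour in this preimage, because its neighbours have distinct images in $\Theta_0$. Hence $\Theta$ is $(M+1)$-connected, and therefore also $(M+1)$-edge-connected. This proves (2).

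An automorphism of $\Theta$ preserves degrees, so it preserves the fibre over each number $i$. The image $p\in\mathcal P$ of any other vertex is determined by which of these fibres contain a neighbour of it. So the automorphism preserves all fibres. It is thus a deck transformation of the connected regular cover $\Theta\to\Theta_0$, which proves (1).
\end{proof}

\end{document}
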